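\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\conn}{\leftrightarrow}
\newcommand{\Qset}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}

\title{The bunkbed inequality for planar Potts and random-cluster models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Messager and Miracle-Sol\'e \cite{mms} proved that the correlation of two Ising spins on the same side of a mirror cannot increase when one of them is reflected. Kasteleyn's bunkbed conjecture asserted the same for percolation. Gladkov, Pak and Zimin \cite{gpz} disproved it, and Ayyer, Linusson and Ravichandran \cite{alr} extended the counterexample to random-cluster models with cluster weight $q$ near $1$. We study the case that governs two-dimensional lattices, in which the graph is planar together with its mirror image. We prove the inequality for every real $q\ge4$ and for $q=4\cos^2(\pi/2k)$, $k\ge2$. In particular, the two-point function of the Potts model on $\mathbb Z^2$ is monotone in each coordinate, for every number of states and at every temperature. We also show that the planar inequality is false for every $1\le q<2$, which includes percolation.
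\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a finite graph with edge weights $v_e>0$, and let $q\ge1$. The \textbf{random-cluster measure} on $H$ gives a set $\omega\subseteq E$ the probability
$$ \phi(\omega)=\frac1Z\, q^{k(\omega)}\prod_{e\in\omega}v_e , $$
where $k(\omega)$ is the number of components of $(V,\omega)$, called \textbf{clusters}, and $Z$ is the normalizing constant. We write $o\conn x$ if $o$ and $x$ lie in the same cluster. For $q=1$ this is bond percolation with edge probabilities $p_e=v_e/(1+v_e)$. For integer $q\ge2$, the spins at $o$ and $x$ in the $q$-state ferromagnetic \textbf{Potts model} agree with probability $\frac1q+\frac{q-1}{q}\,\phi(o\conn x)$. See \cite{grimmett} for background.

Given a graph $G$ and a set of its vertices, called \textbf{posts}, the \textbf{double} of $G$ consists of two copies of $G$ glued together at the posts. Let $\theta$ be the involution that exchanges the copies, and suppose that $v_{\theta e}=v_e$. The \textbf{bunkbed inequality} is the statement
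\begin{equation}\label{eq:bunkbed}
\phi(o\conn x)\ \ge\ \phi(o\conn\theta x)
\end{equation}
for vertices $o,x$ in the same copy. When $\theta$ is a reflection of a lattice, it says that correlations decrease with distance.

For $q=2$, inequality \eqref{eq:bunkbed} is due to Messager and Miracle-Sol\'e \cite{mms}, Schrader \cite{schrader} and Hegerfeldt \cite{hegerfeldt}, and in the bunkbed setting to H\"aggstr\"om \cite{haggstrom}. It is a standard tool in the theory of the Ising model. For $q=1$ it was conjectured by Kasteleyn (see \cite{vdbk}). Hollom \cite{hollom} refuted a version for hypergraphs, and Gladkov, Pak and Zimin \cite{gpz} converted his example into a graph. The counterexample was extended in \cite{alr} to a range of about $0.56<q<1.43$.

The graph $G$ of \cite{gpz} is planar. For a two-dimensional lattice, however, the whole double is planar, which is a much stronger condition. This leads to the following definition. A \textbf{mirror graph} is a finite weighted graph, drawn without crossings on the sphere, such that the drawing and the weights are invariant under the reflection $\theta$ in the equator. The double of a plane graph whose posts all lie on the outer face is a mirror graph. So is a symmetric box in $\mathbb Z^2$, with free or wired boundary. Put
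$$ \Qset=\Big\{4\cos^2\frac{\pi}{2k}\ :\ k=2,3,4,\ldots\Big\}\ \cup\ [4,\infty). $$
The smallest elements of $\Qset$ are $2$, $3$, $2+\sqrt2$, $(5+\sqrt5)/2$ and $2+\sqrt3$, so $\Qset$ contains every integer $q\ge2$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $q\in\Qset$. Then \eqref{eq:bunkbed} holds on every mirror graph, for all vertices $o,x$ in the closed northern hemisphere.
\end{thm}

\begin{cor}\label{cor:lattice}
Let $q\in\Qset$ and $0<p<1$. Let $\tau(x)$ be the probability of $0\conn x$ in the free or the wired random-cluster measure on $\mathbb Z^2$ with parameters $p,q$. Then
\begin{align}
\tau(x_1,x_2)&\ge\tau(x_1+1,x_2) &&(x_1\ge0), \label{eq:axis}\\
\tau(x_1,x_2)&\ge\tau(x_1+1,x_2-1) &&(x_1\ge x_2), \label{eq:diag}
\end{align}
and consequently $\tau(\|x\|_1,0)\le\tau(x)\le\tau(\|x\|_\infty,0)$. In particular, these inequalities hold for the spin correlation of the $q$-state Potts model on $\mathbb Z^2$, with free or monochromatic boundary conditions, for every integer $q\ge2$ and every temperature.
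\end{cor}

For $q=3$ and $q=4$ the Potts model is a clock model and an Ashkin--Teller model, respectively. It is then accessible to the classical method of Ginibre \cite{ginibre}, and we claim no novelty for $q\in\{2,3,4\}$. For the other values in $\Qset$, integer or not, we know of no earlier proof of Theorem~\ref{thm:main}.

Planarity alone does not imply the inequality.

\begin{thm}\label{thm:counter}
For every $1\le q<2$ and $0<p<1$ there is a plane graph, with all its posts on the outer face, such that \eqref{eq:bunkbed} fails on its double when $p_e=p$ for every edge. For $q=1$, three posts suffice.
\end{thm}

Thus the bunkbed conjecture is false even when the bunkbed graph itself is planar. This does not decide whether \eqref{eq:axis} holds for homogeneous percolation on $\mathbb Z^2$. For that question see \cite{lps,kr}.

To prove Theorem~\ref{thm:main} we evaluate one partition function in two ways. It belongs to Pasquier's height model \cite{pasquier} on a Dynkin diagram of type $D$. Summing over the heights gives the connection probability, by the usual loop expansion \cite{bkw,pasquier}. Folding the sphere along the equator, and exchanging the two layers site by site, gives a sum of nonnegative terms. This second step combines the duplicate variables of \cite{ginibre,mms} with the swapping of height functions as in \cite{sheffield}. The proof of Theorem~\ref{thm:counter} builds on the constructions in \cite{hollom,gpz}.

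The two theorems settle the planar problem for all $q\ge1$ outside $(2,4)\setminus\Qset$. We have not been able to treat the remaining values, and we propose the following.

\begin{conj}
The conclusion of Theorem~\ref{thm:main} holds for every real $q\ge2$.
\end{conj}

\section{Heights and the partition function}

Fix $q\in\Qset$, a mirror graph $H$, and vertices $o,x$ as in Theorem~\ref{thm:main}. We first put $H$ in a convenient form.

Loops do not affect connections, and we delete them. We may assume that $\theta x$ lies in the same component of $H$ as $o$, since otherwise there is nothing to prove. This component meets the equator, so it is invariant under $\theta$. The measure is a product over components, so we may assume that $H$ is connected. We may also assume that it has an edge.

An edge $e$ whose interior meets the equator is mapped to itself by $\theta$. It either lies in the equator or crosses it at a single point. In the first case, replace it by two parallel edges, one on each side, of weight $v'$ with $(1+v')^2=1+v_e$. In the second case, put a new vertex at the crossing and give both halves the weight $v'$ with $(1+q/v')^2=1+q/v_e$. By the parallel and series laws \cite{grimmett}, the connection probabilities between the old vertices do not change. So we may assume that the interior of every edge lies in an open hemisphere.

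Next we define the set of heights. Let $\Gamma$ be the tree
\begin{center}
\begin{tikzpicture}[scale=0.9]
\node (p) at (0,0.55) {$+$};
\node (m) at (0,-0.55) {$-$};
\node (a) at (1.3,0) {$1$};
\node (b) at (2.6,0) {$2$};
\node (c) at (3.9,0) {$3$};
\node (d) at (5.4,0) {$\cdots$};
\draw (p)--(a); \draw (m)--(a); \draw (a)--(b); \draw (b)--(c); \draw (c)--(d);
\end{tikzpicture}
\end{center}
which ends at the node $k-1$ if $q=4\cos^2(\pi/2k)$ and is infinite if $q\ge4$. The \textbf{level} $|a|$ of a node is given by $|{+}|=|{-}|=0$ and $|j|=j$. Two nodes are adjacent exactly when their levels differ by $1$.

Put $\delta=\sqrt q$ and $\psi(+)=\psi(-)=1$. For $j\ge1$, put $\psi(j)=2\cos(j\pi/2k)$ in the finite case. In the infinite case write $\delta=2\cosh\gamma$ and put $\psi(j)=2\cosh j\gamma$. Finally, let $\sigma(\pm)=\pm1$ and $\sigma(j)=0$. Then $\psi$ is positive on $\Gamma$, and for every node $a$,
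\begin{equation}\label{eq:eigen}
\sum_{b\sim a}\psi(b)=\delta\,\psi(a),\qquad\qquad \sum_{b\sim a}\psi(b)\sigma(b)=0.
\end{equation}
The existence of such a positive $\psi$ is the only use we make of the assumption $q\in\Qset$.

A \textbf{site} is a vertex or a face of $H$. A \textbf{height function} $h$ assigns a node $h_z$ of $\Gamma$ to each site $z$, with even level at vertices and odd level at faces. Consider an edge $e$ with endpoints $u,w$ and with faces $f,g$ on its two sides, where possibly $f=g$. Let $I_e(h)$ be $1$ if each of $h_u,h_w$ is adjacent to each of $h_f,h_g$, and $0$ otherwise. Writing $[\,\cdot\,]$ for an indicator, define the \textbf{edge factor}
\begin{equation}\label{eq:edge}
W_e(h)=I_e(h)\left(\beta_e\,\frac{[h_u=h_w]}{\psi(h_u)}+\frac{[h_f=h_g]}{\psi(h_f)}\right),\qquad \beta_e=\frac{v_e}{\delta},
\end{equation}
and the \textbf{weight}
$$ W(h)=\prod_z\psi(h_z)\prod_e W_e(h). $$
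For vertices $y,z$, the \textbf{partition function} with marks at $y$ and $z$ is
$$ S(y,z)=\sum_h W(h)\,\sigma(h_y)\,\sigma(h_z). $$
Only finitely many terms are nonzero, because in such a term $|h_y|=0$ and the levels at a vertex and an incident face differ by $1$. We will compare
$$ S_1=S(o,x)\qquad\text{and}\qquad S_2=S(o,\theta x). $$

\section{Evaluation of $S_1$ and $S_2$}

The following is an instance of the loop expansion in \cite{pasquier}. We give the proof, since we need it on an arbitrary plane graph and for infinite $\Gamma$.

\begin{lem}\label{lem:loops}
For all vertices $y,z$ we have $S(y,z)=2\,\delta^{-|V|}\,Z\,\phi(y\conn z)$.
\end{lem}

\begin{proof}
Expand the product of the factors \eqref{eq:edge}, and let $\omega$ be the set of edges at which the first summand is chosen. Join two faces by a dual edge across each edge that is not in $\omega$, and call the resulting components dual clusters. The indicators force $h$ to have a constant value $h_C$ on each cluster or dual cluster $C$. The total power of $\psi(h_C)$ is the Euler characteristic $\chi(C)$, that is, the number of sites of $C$ minus its number of edges.

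Since $H$ is connected, the sphere is tiled by quadrilaterals with corners $u,f,w,g$, one for each edge. Each quadrilateral has as a diagonal either an edge of $\omega$ or a dual edge. Draw two arcs parallel to that diagonal, cutting off the other two corners. The arcs join up into $\ell(\omega)$ disjoint simple closed curves, and each complementary region retracts onto one cluster or dual cluster.

The regions are the nodes of a tree $\mathcal T$ whose edges are the curves. Two regions are adjacent in $\mathcal T$ exactly when they contain a vertex and an incident face. A region bounded by $d$ curves has Euler characteristic $2-d$. Hence the contribution of $\omega$ to $S(y,z)$ is $\prod_{e\in\omega}\beta_e$ times
\begin{equation}\label{eq:tree}
\sum_{h:\,\mathcal T\to\Gamma}\ \sigma(h_{C_y})\,\sigma(h_{C_z})\prod_{C\in\mathcal T}\psi(h_C)^{2-\deg C}.
\end{equation}
Here the sum is over graph homomorphisms, and $C_y,C_z$ are the clusters of $y,z$. The parity condition on the levels holds automatically once $|h_{C_y}|=0$.

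Let $C$ be a leaf of $\mathcal T$ other than $C_y$ and $C_z$. By the first identity in \eqref{eq:eigen}, summing over $h_C$ gives $\delta$ times the expression \eqref{eq:tree} for the tree $\mathcal T-C$. Repeating this, we reduce $\mathcal T$ to the path from $C_y$ to $C_z$. If $C_y\ne C_z$, the sum over $h_{C_z}$ now vanishes by the second identity in \eqref{eq:eigen}. If $C_y=C_z$, what remains is $\sum_a\sigma(a)^2\psi(a)^2=2$. So \eqref{eq:tree} equals $2\delta^{\ell(\omega)}[y\conn z]$.

Each curve bounds exactly one cluster of $\omega$. Summing $\chi(C)=2-\deg C$ over these clusters gives $|V|-|\omega|=2k(\omega)-\ell(\omega)$. Therefore
$$ \delta^{\ell(\omega)}\prod_{e\in\omega}\beta_e=\delta^{-|V|}q^{k(\omega)}\prod_{e\in\omega}v_e, $$
and summing over $\omega$ proves the lemma.
\end{proof}

\section{Evaluation of the folded weights}

A site that meets the equator is fixed by $\theta$, and every other site lies in an open hemisphere. Let $\mathcal N$ be the set of sites that are fixed or northern. Write $h'=h\circ\theta$. A height function is the same thing as a choice of a pair $(h_z,h'_z)$ of the correct parity for each $z\in\mathcal N$, with equal entries at the fixed sites.

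The group of sign pairs $(s,\eta)\in\{\pm1\}^2$ acts on pairs of heights. The sign $s=-1$ exchanges the nodes $+$ and $-$ in both entries, and the sign $\eta=-1$ exchanges the two entries. Every orbit contains exactly one \textbf{standard pair}, by which we mean a pair $(a,b)$ with $|a|\le|b|$ and $a\ne-$. The standard pairs are
$$ (+,+),\qquad(+,-),\qquad(+,j),\qquad(i,j)\ \text{ with }1\le i\le j. $$
For all of them,
\begin{equation}\label{eq:standard}
\sigma(a)+\sigma(b)\ge0,\qquad\sigma(a)-\sigma(b)\ge0 .
\end{equation}

Put two height functions in the same \textbf{class} if they have the same standard pair $(a_z,b_z)$ at every $z\in\mathcal N$. For the rest of this section we fix a class, and we write
$$ (h_z,h'_z)=(s_z,\eta_z)\cdot(a_z,b_z)\qquad(z\in\mathcal N). $$
As the signs $s_z,\eta_z$ vary freely, every member of the class is obtained the same number of times. We have
\begin{equation}\label{eq:odd}
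\begin{aligned}
\sigma(h_z)+\sigma(h'_z)&=s_z\big(\sigma(a_z)+\sigma(b_z)\big),\\
\sigma(h_z)-\sigma(h'_z)&=s_z\eta_z\big(\sigma(a_z)-\sigma(b_z)\big).
\end{aligned}
\end{equation}
If $F$ is a function on $\Gamma$ that depends only on the level, then
\begin{equation}\label{eq:even}
\begin{aligned}
F(h_z)+F(h'_z)&=F(a_z)+F(b_z),\\
F(h_z)-F(h'_z)&=\eta_z\big(F(a_z)-F(b_z)\big).
\end{aligned}
\end{equation}

A function of the signs is \textbf{positive definite} if it can be written as a polynomial in the $s_z$ and $\eta_z$ with nonnegative coefficients. Sums and products of such functions are positive definite. The sum of such a function over all values of the signs is nonnegative. The following lemma is the main step of the proof.

\begin{lem}\label{lem:pd}
For every northern edge $e$, the function $W_e(h)W_{\theta e}(h)$ is positive definite.
\end{lem}

\begin{proof}
The four sites $u,w,f,g$ around $e$ belong to $\mathcal N$, and $W_{\theta e}(h)=W_e(h')$. Multiplying out gives
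$$ W_e(h)W_e(h')=I\cdot\big(\beta_e^2\,U+U^*+\beta_e X\big), $$
where $I=I_e(h)I_e(h')$ and
\begin{gather*}
U=\frac{[(h_u,h'_u)=(h_w,h'_w)]}{\psi(h_u)\psi(h'_u)},\qquad
U^*=\frac{[(h_f,h'_f)=(h_g,h'_g)]}{\psi(h_f)\psi(h'_f)},\\
X=\frac{[h_u=h_w]\,[h'_f=h'_g]}{\psi(h_u)\,\psi(h'_f)}+\frac{[h'_u=h'_w]\,[h_f=h_g]}{\psi(h'_u)\,\psi(h_f)} .
\end{gather*}

The denominator of $U$ is constant on the class. The numerator vanishes unless $u$ and $w$ have the same standard pair. If they do, it is the indicator that $(s_us_w,\eta_u\eta_w)$ lies in the stabilizer of that pair. The indicator of a subgroup is the average of the characters that are trivial on it. So $U$ is positive definite, and likewise $U^*$.

Call a site $z$ \textbf{split} if $|a_z|<|b_z|$. By parity, we then have $|b_z|\ge|a_z|+2$. The function $I$ is a product of four indicators such as $[h_u\sim h_f,\ h'_u\sim h'_f]$, and these depend only on levels. If $u$ or $f$ is not split, this indicator is constant. Suppose that both are split. For $\eta_u\ne\eta_f$, the two adjacencies would give $|b_f|\le|a_u|+1$ and $|b_u|\le|a_f|+1$. Adding these contradicts $|b_u|+|b_f|\ge|a_u|+|a_f|+4$. So the indicator is either identically $0$ or equal to $(1+\eta_u\eta_f)/2$. Thus $I$ is positive definite.

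We may assume that $I$ is not identically zero. It now suffices to show that, on the set where $I=1$, the function $X$ agrees with a positive definite function. We use the following observation. If one of the faces is split, it has level at least $3$ in one of the two layers. An endpoint that is not split then has level at least $2$, so its two heights are equal.

\medskip\noindent
\emph{Case 1: neither face is split.} Then $X=0$ unless both faces carry the same pair $(j,j)$. In that case
$$ \psi(j)\,X=\frac{[h_u=h_w]}{\psi(h_u)}+\frac{[h'_u=h'_w]}{\psi(h'_u)}, $$
and the four heights on the right have levels $j\pm1$. Let $L_i$ be the indicator of level $i$. For neighbors $c,d$ of $j$ in $\Gamma$ we have
$$ \frac{[c=d]}{\psi(c)}=\frac{L_{j+1}(c)L_{j+1}(d)}{\psi(j+1)}+
\begin{cases}
L_{j-1}(c)L_{j-1}(d)/\psi(j-1) & j\ge2,\\[3pt]
\frac12L_0(c)L_0(d)+\frac12\sigma(c)\sigma(d) & j=1,
\end{cases} $$
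where the first term is omitted if $j$ is the last node of $\Gamma$. Hence $X$ is a nonnegative combination of the expressions
\begin{align*}
2F(h_u)F(h_w)+2F(h'_u)F(h'_w)={}&\big(F(h_u)+F(h'_u)\big)\big(F(h_w)+F(h'_w)\big)\\
&+\big(F(h_u)-F(h'_u)\big)\big(F(h_w)-F(h'_w)\big)
\end{align*}
with $F\in\{L_{j-1},L_{j+1},\sigma\}$. For $F=\sigma$ this is positive definite by \eqref{eq:standard} and \eqref{eq:odd}. For $F=L_{j\pm1}$, by \eqref{eq:even} it is a nonnegative constant plus
$$ \big(F(a_u)-F(b_u)\big)\big(F(a_w)-F(b_w)\big)\,\eta_u\eta_w . $$
A standard pair lists the lower level first. So both differences are nonnegative if $F=L_{j-1}$, and both are nonpositive if $F=L_{j+1}$. In either case the coefficient of $\eta_u\eta_w$ is nonnegative.

\medskip\noindent
\emph{Case 2: some face is split, and neither endpoint is.} By the observation, $X=0$ unless both endpoints carry the same pair $(j,j)$ with $j\ge2$. The argument of Case~1 applies with the roles of vertices and faces exchanged.

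\medskip\noindent
\emph{Case 3: some face and some endpoint are split.} Each of $u,w$ is incident to each of $f,g$. So where $I=1$, all the split sites among the four have the same $\eta$. At the other sites the two heights are equal. Since $X$ is symmetric in $h$ and $h'$, we may therefore evaluate it with all four $\eta$'s equal to $1$. Then $h'_u$, $h'_w$ and the heights of the faces have positive level, so they do not depend on the signs $s_z$. The denominators in $X$ do not depend on them either. The only factor that can vary is $[h_u=h_w]$. It is constant unless $a_u=a_w=+$, and then it equals $(1+s_us_w)/2$. So $X$ agrees with a positive definite function in this case too.
\end{proof}

\section{Completion of the proof}

Since $W(h')=W(h)$, we have $S_1=S(\theta o,\theta x)$ and $S_2=S(\theta o,x)$. It follows that
\begin{equation}\label{eq:difference}
2(S_1-S_2)=\sum_hW(h)\,\big(\sigma(h_o)-\sigma(h'_o)\big)\big(\sigma(h_x)-\sigma(h'_x)\big).
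\end{equation}
Restrict the sum to one class. On it, the product of $\psi(h_z)$ over all sites is a positive constant. The edges come in pairs $e,\theta e$ with $e$ northern, so $W(h)$ is positive definite by Lemma~\ref{lem:pd}. The vertices $o$ and $x$ belong to $\mathcal N$. By \eqref{eq:standard} and \eqref{eq:odd}, the product of the last two factors in \eqref{eq:difference} is therefore a nonnegative multiple of $s_o\eta_os_x\eta_x$.

Thus the summand is positive definite, and the class makes a nonnegative contribution. Adding up the classes gives $S_1\ge S_2$. By Lemma~\ref{lem:loops} this is \eqref{eq:bunkbed}, and Theorem~\ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
For \eqref{eq:axis}, let $\theta$ be the reflection in the line $\{y:y_1=x_1+\frac12\}$. For \eqref{eq:diag}, use the line $\{y:y_1-y_2=x_1-x_2+1\}$. In both cases $\theta$ preserves $\mathbb Z^2$, the points $0$ and $x$ lie on the same side of the line, and $\theta x$ is the point on the right-hand side of the inequality.

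Regard the plane together with $\infty$ as a sphere, with this line as its equator. A $\theta$-invariant box is then a mirror graph. It remains one when its boundary is wired into a single vertex placed at $\infty$. Apply Theorem~\ref{thm:main} and let the box grow. For both boundary conditions, the connection probabilities converge to their infinite-volume values \cite[Proposition~5.12]{grimmett}. This proves \eqref{eq:axis} and \eqref{eq:diag}.

For the two bounds on $\tau(x)$ we may assume by symmetry that $x_1\ge x_2\ge0$. Iterating \eqref{eq:diag} gives the lower bound, and iterating \eqref{eq:axis} in the second coordinate gives the upper bound.
\end{proof}

\section{Counterexamples for $1\le q<2$}

We now prove Theorem~\ref{thm:counter}. Put $v=p/(1-p)$. Take integers $n\ge2$ and $m\ge1$, posts $a_1,\ldots,a_n,b$, and the word
$$ r_1r_2\cdots r_{3n}\ =\ a_1\,b\,a_1\ \ a_2\,b\,a_2\ \cdots\ a_n\,b\,a_n . $$
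Let $N=3nm$. The graph $G$ consists of a path $o=y_0,y_1,\ldots,y_{N+1}=x$, whose edges have weight $\varepsilon$, and an edge of weight $v$ from $y_i$ to the post $r_{\lceil i/m\rceil}$ for each $1\le i\le N$. Draw the $a_i$ above the path and $b$ below it, as in Fig.~\ref{fig:graph}. Then $G$ is a plane graph with all its posts on the outer face. As in \cite{gpz}, each fan of $m$ consecutive edges to one post imitates a hyperedge of the kind used in \cite{hollom}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw (0,0)--(7,0);
\draw (1,0)--(2,1)--(3,0);
\draw (4,0)--(5,1)--(6,0);
\draw (2,0)--(3.5,-1)--(5,0);
\foreach \i in {0,...,7} {\fill (\i,0) circle (2pt);}
\filldraw[fill=white] (2,1) circle (3pt) node[above=3pt] {$a_1$};
\filldraw[fill=white] (5,1) circle (3pt) node[above=3pt] {$a_2$};
\filldraw[fill=white] (3.5,-1) circle (3pt) node[below=3pt] {$b$};
\node[left=2pt] at (0,0) {$o$};
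\node[right=2pt] at (7,0) {$x$};
\end{tikzpicture}
\caption{The graph $G$ for $n=2$ and $m=1$. The posts are white.\label{fig:graph}}
\end{center}
\end{figure}

On the double of $G$, the quantity
$$ \Delta=Z\big(\phi(o\conn x)-\phi(o\conn\theta x)\big) $$
is a polynomial in $q$ and $\varepsilon$. We compute its expansion in $\varepsilon$ up to order $N+1$, at first for an integer $q\ge2$. The Potts representation gives
\begin{equation}\label{eq:potts}
\frac{q-1}{q}\,\Delta=\sum_\kappa\big([\kappa_o=\kappa_x]-[\kappa_o=\kappa_{\theta x}]\big)\prod_{e=uw}\big(1+v_e[\kappa_u=\kappa_w]\big),
\end{equation}
where $\kappa$ runs over all colorings of the vertices with $q$ colors.

Let $\ee_1,\ldots,\ee_q$ be the standard basis of $\mathbb R^q$, and let $\one$ be their sum. Put
$$ J=\one\one^T,\qquad P=\mathrm{Id}-J/q,\qquad A_c=\mathrm{Id}+v\,\ee_c\ee_c^T,\qquad B=J+\varepsilon\,\mathrm{Id}, $$
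and write $f\wedge g=f\otimes g-g\otimes f$. Fix the colors of the posts, and let $c_i$ be the color of the post joined to $y_i$. The product in \eqref{eq:potts} is invariant under $\theta$, so the factor in front of it may be averaged with its mirror image. The sum over the colors of the two paths then becomes
\begin{equation}\label{eq:transfer}
\frac12\sum_{c=1}^q\Big\langle \ee_c\wedge\one,\ \big(BA_{c_N}B\cdots BA_{c_1}B\big)^{\otimes2}\,(\ee_c\wedge\one)\Big\rangle .
\end{equation}

Since $Jf\wedge Jg=0$, we have $B^{\otimes2}(f\wedge g)=\varepsilon\,(Jf\wedge g+f\wedge Jg)+\varepsilon^2f\wedge g$. In particular,
\begin{align*}
B^{\otimes2}(f\wedge\one)&=\varepsilon q\,f\wedge\one+O(\varepsilon^2),\\
(BA_c)^{\otimes2}(f\wedge\one)&=\varepsilon\,(T_cf)\wedge\one+O(\varepsilon^2),
\end{align*}
where $T_c=(q+v)A_c-(A_c\one)(A_c\one)^T$. The matrix $T_c$ is symmetric and annihilates $\one$. Hence
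$$ T_c=PT_cP=(q+v)P+vE_c,\qquad\text{where } E_c=q\,(P\ee_c)(P\ee_c)^T. $$
Also $\frac12\langle f\wedge\one,g\wedge\one\rangle=q\,f^TPg$. So \eqref{eq:transfer} equals
$$ \varepsilon^{N+1}q^2\tr(T_{c_N}\cdots T_{c_1})+O(\varepsilon^{N+2}). $$

From $PE_c=E_cP=E_c$ and $E_c^2=(q-1)E_c$ we get
\begin{equation}\label{eq:rho}
T_c^m=(q+v)^m(P+\rho E_c),\qquad \rho=\sum_{j=1}^m\binom mj\Big(\frac{v}{q+v}\Big)^j(q-1)^{j-1}.
\end{equation}
Summing over the colors of the posts now gives
\begin{equation}\label{eq:delta}
\Delta=\varepsilon^{N+1}q^3(q+v)^N R(q,\rho)+O(\varepsilon^{N+2}),
\end{equation}
where
$$ R(q,\rho)=\frac1{q-1}\sum_{a_1,\ldots,a_n,b=1}^q\tr\prod_{i=1}^{3n}(P+\rho E_{r_i}). $$
Here we use the name of a post for its color. The order of the product can be reversed because its factors are symmetric.

We have $\tr P=q-1$ and
\begin{equation}\label{eq:trace}
\tr(E_{d_1}\cdots E_{d_t})=\prod_{i=1}^t\big(q[d_i=d_{i+1}]-1\big),\qquad d_{t+1}=d_1 .
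\end{equation}
Summed over the colors, each of these traces is a polynomial in $q$ that vanishes at $q=1$. So $R$ is a polynomial in the two variables $q$ and $\rho$. It does not depend on $m$, and its degree in $\rho$ is at most $3n$. Since $(q+v)^m\rho$ is a polynomial in $q$, the coefficients of $\varepsilon^0,\ldots,\varepsilon^{N+1}$ on both sides of \eqref{eq:delta} are polynomials in $q$. They agree at all integers $q\ge2$, so \eqref{eq:delta} holds for every real $q\ge1$.

It remains to find the coefficient of $\rho^{3n}$ in $R$, for which we again take $q\ge2$ to be an integer. By \eqref{eq:trace} it equals
$$ \frac1{q-1}\sum_{a_1,\ldots,a_n,b}\ \prod_{i=1}^n\big(q[a_i=b]-1\big)^2\big(q[a_i=a_{i+1}]-1\big)=\frac{q}{q-1}\tr M^n, $$
where $a_{n+1}=a_1$ and
$$ M=(q\,\mathrm{Id}-J)\cdot\operatorname{diag}\big((q-1)^2,1,\ldots,1\big). $$
The vectors with sum zero and first coordinate zero form a space of dimension $q-2$, on which $M$ acts as multiplication by $q$. One of the other two eigenvalues is $0$, because $q\,\mathrm{Id}-J$ is singular. Since $\tr M=q(q-1)^2$, the last one is $q(q^2-3q+3)$. The coefficient of $\rho^{3n}$ is therefore $q^{n+1}C_n(q)$, where $C_n$ is the polynomial
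$$ C_n(q)=\frac{\big(1-(q-1)(2-q)\big)^n-(2-q)}{q-1}. $$

Now fix $q$ with $1\le q<2$. If $q>1$, the $n$th power in the numerator tends to $0$, so $C_n(q)<0$ for large $n$. If $q=1$, then $C_n(1)=1-n$, and $n=2$ will do. Fix such an $n$. By \eqref{eq:rho} we have $\rho\ge mv/(q+v)$, so $R(q,\rho)<0$ for large $m$. Fix such an $m$. By \eqref{eq:delta}, $\Delta<0$ for all sufficiently small $\varepsilon>0$.

Finally, replace every edge of weight $\varepsilon$ by a path of $L$ edges of weight $v$. By the series law, this path acts as a single edge whose weight satisfies $1+q/\varepsilon=(1+q/v)^L$, and this weight tends to $0$ as $L\to\infty$. For large $L$ we obtain a plane graph with $n+1$ posts, all on the outer face, and with $p_e=p$ on every edge, on whose double $\phi(o\conn x)<\phi(o\conn\theta x)$. This proves Theorem~\ref{thm:counter}. \qed

\end{document}
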